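\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\F{\mathbb F}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We show that every residue modulo a large prime $p$ is a sum of $O(1/\ve)$ fractions $x/y$, with $x$ and $y$ taken from any two prescribed intervals of length $p^\ve$. This number of terms is of optimal order. For intervals of equal length in arbitrary position, the results of Shparlinski and of D\'{\i}az and Garaev require a length beyond $p^{1/3}$. We also show that $p^{o(1)}$ reciprocals from any interval of length $C\log p$ suffice to represent every residue.
\end{abstract}

\title{Sums of fractions from arbitrary short intervals}
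\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=\medskipamount

\centerline{0. INTRODUCTION}

The subject of this Note is a problem on sums of fractions modulo a prime, studied by Shparlinski \cite{S2} and by D\'{\i}az and Garaev \cite{DG}, which goes back to a question of Erd\H os and Graham \cite{EG}. We start with its history.

Let $p$ be a large prime. An interval in $\F_p$ is a set of consecutive residues. Erd\H os and Graham asked whether, for $J=\{1,\ldots,[p^\ve]\}$, every $\lambda\in\F_p$ has a representation
\be\label{0.1}
\lambda=\frac1{y_1}+\cdots+\frac1{y_n}\qquad (y_i\in J)
\ee
with $n$ bounded in terms of $\ve$. This was proved by Shparlinski \cite{S1}. Glibichuk \cite{G} obtained $n\ll\ve^{-2}$, and Croot \cite{C} treated the powers $1/y^r$. These arguments use the fact that an interval at the origin contains many products of smaller integers. An interval in general position has no such structure, and \eqref{0.1} for arbitrary $J$ of length $p^\ve$ is recorded as an open problem in \cite{DG}. Weil's bound settles it for $|J|>p^{\frac12+\ve}$. For very short intervals, the Cauchy--Davenport theorem, even combined with the sumset estimates of \cite{BG}, leaves a number of terms which is a power of $p$.

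In \cite{S2} and \cite{DG} the numerators are allowed to run through a second interval $I$, so that the equation becomes
\be\label{0.2}
\lambda=\frac{x_1}{y_1}+\cdots+\frac{x_n}{y_n}\qquad (x_i\in I,\ y_i\in J).
\ee
Shparlinski obtains an asymptotic formula for the number of solutions, also with arbitrary non-zero coefficients, which for $|I|=|J|$ is non-trivial when
\be\label{0.3}
|I|>p^{\frac n{3n-2}+\ve}.
\ee
D\'{\i}az and Garaev prove solvability with a bounded number of terms when $|I|\,|J|^2>p^{1+\ve}$. Thus for intervals of equal length both results stop at the exponent $\frac13$, however large the fixed number $n$ is taken.

We remove this restriction. For any $0<\ve\le 1$, any $p>p_0(\ve)$ and any intervals with
\be\label{0.4}
|I|,\ |J|\geq p^\ve,
\ee
equation \eqref{0.2} is solvable for all $\lambda$ as soon as
\be\label{0.5}
n\geq \frac{52}\ve .
\ee
By counting, one cannot do with fewer than about $\frac1{2\ve}$ terms. The denominators may be taken to be consecutive and independent of $\lambda$. The full statement, Theorem \ref{T1} in \S3, covers all intervals with
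\be\label{0.6}
|I|\geq\exp\big(12\sqrt{\log p\,\log\log p}\,\big),\qquad |J|\geq 1000\log p,\qquad 0\notin J.
\ee

For \eqref{0.1} we do not reach a bounded number of terms, and that problem remains open. We prove that \eqref{0.1} is solvable for all $\lambda$ when $0\notin J$ and
\be\label{0.7}
|J|\geq 1000\log p,\qquad n\geq\exp\big(10\sqrt{\log p\,\log\log p}\,\big).
\ee
Here the condition on $|J|$ is sharp up to the constant, since $J=\{1,\ldots,[\frac12\log p]\}$ requires $p^{\frac12-o(1)}$ terms. A similar result holds with $1/y$ replaced by any rational function of bounded degree which is not a polynomial (Theorem \ref{T2}).

By duality, the issue is to show that for $a\neq0$ the residues
\be\label{0.8}
v(u)\equiv\frac a{t+u}\pmod p
\ee
cannot all be small as $u$ runs through a suitable short block of integers. We multiply \eqref{0.8} by an integer polynomial $P(u)$ with small coefficients which vanishes at $-t$ modulo $p$. If the $v(u)$ are small, this turns the congruence into an identity
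\be\label{0.9}
v(u)=\frac{Y(u)}{P(u)}
\ee
over $\mathbb Q$. From the $v(u)$ we then form a Hankel determinant of order $d=\deg P$. By \eqref{0.8} it is divisible by $p^{d-1}$. By \eqref{0.9} it can be evaluated exactly, and it turns out to be non-zero and smaller than $p^{d-1}$.

The ingredients have precedents. A multiplier of degree one is used by Cilleruelo and Garaev \cite{CG} and in \cite{S2}. The use of a small polynomial of high degree to lift a recurrence from $\F_p$ to $\mathbb Z$ comes from Konyagin's work on Gauss sums \cite{K1}, and high order differences of nearest integers are exploited in \cite{K2}. Comparing the size of a Hankel determinant with its divisibility is the mechanism of the Borel--Dwork rationality criterion \cite{D}. The proofs below are self-contained.

Throughout, $L=\log p$ and $\Vert\cdot\Vert$ is the distance to the nearest integer. A \emph{block} is a finite set of consecutive integers.

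\section{Four Auxiliary Lemmas}

\begin{lemma}\label{L1}
Let $V\in\F_p[T]$ with $1\leq\deg V\leq r$. Let $2\leq Z<p$ and $s=\lceil rL/\log Z\rceil$. There is a polynomial $P\in\mathbb Z[T]$, $1\leq\deg P\leq s$, whose reduction modulo $p$ is divisible by $V$, and such that
\be\label{1.1}
0<|P(u)|\leq (s+1)Z\,(u+1)^{\deg P}
\ee
for every integer $u\geq0$ with $V(u)\neq0$ in $\F_p$. If $\deg V=1$, then $P$ may be taken irreducible over $\mathbb Q$.
\end{lemma}

\begin{proof}
There are more than $Z^s\geq p^r$ polynomials of degree at most $s$ with integer coefficients in $[0,Z]$. Two of them have the same image in $\F_p[T]/(V)$. Their difference $P_1\neq0$ has coefficients bounded by $Z<p$. Its content is therefore prime to $p$, and the reduction of its primitive part is divisible by $V$.

Among the primitive divisors of $P_1$ in $\mathbb Z[T]$ whose reduction is divisible by $V$, let $P$ have least degree. Clearly $\deg P\geq1$. If $P(u)=0$ while $V(u)\neq0$, we could remove the factor $T-u$ from $P$, contrary to minimality. If $V$ is linear, it is prime in $\F_p[T]$, and minimality together with Gauss's lemma shows that $P$ is irreducible.

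Write $P=c\prod_i(T-\tau_i)$. The Mahler measure $|c|\prod_i\max(1,|\tau_i|)$ of $P$ is at most that of $P_1$, hence at most $(s+1)Z$. Since $|u-\tau_i|\leq(u+1)\max(1,|\tau_i|)$, we get \eqref{1.1}.
\end{proof}

The next lemma finds a block which, on average, is far from given complex numbers.

\begin{lemma}\label{L2}
Let $d,k,M$ be positive integers with $M\geq4dk$. Let $\tau_1,\ldots,\tau_d\in\mathbb C$ and
\be\label{1.2}
\mu=\prod_{i=1}^d(M+|\tau_i|).
\ee
There is a block $B\subset[0,M)$ of $k$ integers such that
\be\label{1.3}
\prod_{u\in B}\ \prod_{i=1}^d|u-\tau_i|\geq(66^{-d}\mu)^k .
\ee
\end{lemma}

\begin{proof}
Take $[M/k]$ disjoint blocks of $k$ integers in $[0,M)$. Discard those containing an integer at distance less than $\frac12$ from some $\tau_i$. At most $d$ blocks are discarded, so the union $W$ of the others has $w\geq M-(d+1)k\geq M/2$ elements.

Fix $\tau=\tau_i$ and order $W$ by increasing distance from $\tau$. The $j$-th distance is at least $\max(\frac12,\frac{j-1}2)\geq\frac j4$. If $|\tau|\leq2M$, it follows that
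$$
\prod_{u\in W}|u-\tau|\geq\frac{w!}{4^w}\geq\Big(\frac M{8e}\Big)^w\geq\Big(\frac{M+|\tau|}{66}\Big)^w .
$$
If $|\tau|>2M$, each factor is at least $|\tau|-M\geq\frac13(M+|\tau|)$, and the same lower bound holds. Multiply over $i$. Since $W$ consists of $w/k$ blocks, one of them satisfies \eqref{1.3}.
\end{proof}

For a block $B=\{b,\ldots,b+k-1\}$ and a function $f$ on $B$, denote
\be\label{1.4}
\Delta_Bf=\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}jf(b+j).
\ee
This is the difference of order $k-1$. It annihilates polynomials of degree at most $k-2$.

\begin{lemma}\label{L3}
Let $d,r\geq1$, $Q=\prod_{i=1}^d(T-\tau_i)$ and $Y\in\mathbb C[T]$ with $\deg Y<d+r$. Let $B$ be a block of $k\geq2d+r$ integers containing no $\tau_i$, and put $w_m=\Delta_B(T^mY/Q)$. Then
\be\label{1.5}
\big|\det(w_{i+j})_{0\leq i,j<d}\big|=\prod_{i=1}^d\frac{(k-1)!\,|Y(\tau_i)|}{\prod_{u\in B}|u-\tau_i|}.
\ee
\end{lemma}

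\begin{proof}
By continuity we may assume that the $\tau_i$ are distinct. Let $\Pi=\prod_{u\in B}(T-u)$, so that
$$
\Delta_Bf=(k-1)!\sum_{u\in B}\frac{f(u)}{\Pi'(u)} .
$$
For $m\leq2d-2$, the function $T^mY/(Q\Pi)$ is $O(|T|^{-2})$ at infinity, and its residues add up to zero. Hence
$$
w_m=\sum_{i=1}^dc_i\tau_i^m,\qquad c_i=-\frac{(k-1)!\,Y(\tau_i)}{Q'(\tau_i)\Pi(\tau_i)} .
$$
By Vandermonde's formula, the determinant equals $c_1\cdots c_d\prod_{i<j}(\tau_i-\tau_j)^2$. It remains to observe that $\prod_i|Q'(\tau_i)|=\prod_{i<j}|\tau_i-\tau_j|^2$.
\end{proof}

The last lemma is the standard duality step.

\begin{lemma}\label{L4}
Let $p\geq7$, $X\geq1$ and $g_1,\ldots,g_k\in\F_p$. Assume that
\be\label{1.6}
\max_i\Big\Vert\frac{ag_i}p\Big\Vert\geq\frac1X\quad\text{ for all }a\in\F_p^* .
\ee
Then every $\lambda\in\F_p$ equals $x_1g_1+\cdots+x_kg_k$ for some integers $0\leq x_i\leq2LX$.
\end{lemma}

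\begin{proof}
Let $h=\lceil X\rceil$ and $m=\lceil L/\log2\rceil\leq2L$. Take the $x_i$ independently at random, each a sum of $m$ independent variables uniform on $\{0,\ldots,h-1\}$. Put $\phi(\theta)=h^{-1}\sum_{0\leq x<h}e^{2\pi ix\theta}$. Then $|\phi|\leq1$, and $|\phi(\theta)|\leq(2h\Vert\theta\Vert)^{-1}\leq\frac12$ when $\Vert\theta\Vert\geq1/X$. The probability that $\sum x_ig_i=\lambda$ is therefore
$$
\frac1p\sum_{a\in\F_p}e^{-2\pi ia\lambda/p}\prod_{j=1}^k\phi\Big(\frac{ag_j}p\Big)^m\geq\frac{1-(p-1)2^{-m}}p>0 .
$$
Since $x_i\leq m(h-1)\leq 2LX$, the lemma follows.
\end{proof}

\section{Non-concentration of a Rational Function}

Fix $r\geq1$ and assume $p$ large in terms of $r$. Let
\be\label{2.1}
R=\frac UV,\qquad U,V\in\F_p[T]\text{ coprime},\quad\deg U\leq r,\quad1\leq\deg V\leq r .
\ee
Let $J$ be an interval of length $N\geq1000rL$ on which $V$ does not vanish. We show that the values of $aR$ on $J$, $a\neq0$, cannot lie in a short interval. Since \eqref{2.1} is invariant under translation of the variable, we may assume $J=\{0,\ldots,N-1\}$.

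Let $Z$ be a parameter with
\be\label{2.2}
\exp\big(3\sqrt{rL\log L}\,\big)\leq Z<p .
\ee
The integer $s$ of Lemma \ref{L1} then satisfies
\be\label{2.3}
s\leq\frac{2rL}{\log Z},\qquad s^2\leq\frac{4rL}{9\log L},\qquad Z^{1/s}\geq L^{9/2}.
\ee
Let $P$ be given by Lemma \ref{L1}, irreducible if $r=1$, and put
\be\label{2.4}
D=\deg P,\qquad M=\min\big(N,[Z^{1/D}]\big),\qquad\rho=\log\frac M{300rL}.
\ee
By \eqref{2.3} we have $M\geq1000rL$, so that $\rho>1$. By \eqref{1.1},
\be\label{2.5}
0<|P(u)|\leq(s+1)Z^2\qquad(0\leq u<M).
\ee

To each monic divisor $Q$ of $P$ in $\mathbb Q[T]$, of degree $d\geq1$, we attach a block as follows. Set
\be\label{2.6}
k=2d+r+\Big\lceil\frac{3rL}{d\rho}\Big\rceil .
\ee
Since $d\leq s$, it follows from \eqref{2.3} that $d(2d+r+1)\leq(\frac89+o(1))\,rL/\log L$. Hence
\be\label{2.7}
dk\leq4rL,\qquad66k\leq300rL,\qquad(66k)^{d(2d+r)}\leq p^r .
\ee
In particular $M\geq4dk$. Lemma \ref{L2}, applied to the roots $\tau_1,\ldots,\tau_d$ of $Q$ counted with multiplicity, gives a block $B(Q)\subset[0,M)$ of $k$ integers satisfying \eqref{1.3}.

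Now let $a\in\F_p^*$ and $c\in\F_p$. Let $v(u)$ be the integer of least absolute value representing $aR(u)-c$. Assume that $S\subset[0,M)$ is a block with $|S|>2r$ and
\be\label{2.8}
|v(u)|<pZ^{-3}\qquad(u\in S).
\ee

We first pass from $\F_p$ to $\mathbb Q$. Writing $P\equiv VW\pmod p$, with $\deg W\leq D-1$, we have
$$
P(u)v(u)\equiv W(u)\big(aU(u)-cV(u)\big)\pmod p,
$$
and the right side is a polynomial of degree less than $D+r$. Thus every difference of order $D+r$ of the sequence $(P(u)v(u))_{u\in S}$ is divisible by $p$. By \eqref{2.5} and \eqref{2.8}, such a difference is bounded by
$$
2^{s+r}(s+1)Z^2\cdot pZ^{-3}<p,
$$
where we used $Z\geq L^{4s}$. All these differences therefore vanish, and $P(u)v(u)$ agrees on $S$ with a polynomial in $\mathbb Q[T]$ of degree less than $D+r$. Divide by $P$, which has no zero in $S$, and cancel common factors. This gives
\be\label{2.9}
v(u)=\frac{Y(u)}{Q(u)}\qquad(u\in S),
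\ee
where $Y,Q\in\mathbb Q[T]$ are coprime, $Q$ is a monic divisor of $P$ of some degree $d$, and $\deg Y<d+r$.

We claim that $d\geq1$. Otherwise $Y$ has degree less than $r$ and takes integer values on $S$, so that $r!\,Y\in\mathbb Z[T]$ and $Y$ can be reduced modulo $p$. The polynomial $aU-(c+Y)V\in\F_p[T]$ has degree at most $2r$ and vanishes on $S$. It is thus zero and $V$ divides $U$, contradicting \eqref{2.1}.

The main point is that the denominator $Q$ in \eqref{2.9} satisfies
\be\label{2.10}
B(Q)\not\subset S .
\ee
Suppose on the contrary that $B=B(Q)\subset S$. Consider the integers
$$
w_m=\Delta_B\big(u^mv(u)\big),\qquad\mathcal H=\det(w_{i+j})_{0\leq i,j<d}.
$$
Since $Y$ and $Q$ have no common root, \eqref{2.9} and Lemma \ref{L3} show that $\mathcal H\neq0$.

Write $V=V_0+\cdots+V_eT^e$ with $V_e\neq0$ and $e\leq r$. For $0\leq m\leq2d-2$ we have $m+r\leq k-2$, and so
$$
\sum_{i=0}^eV_iw_{m+i}\equiv\Delta_B\Big(u^m\big(aU(u)-cV(u)\big)\Big)\equiv0\pmod p .
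$$
Modulo $p$, each row of $(w_{i+j})$ after the first $e$ is thus a linear combination of the preceding rows. The rank modulo $p$ is at most $r$, so $p^{d-r}$ divides $\mathcal H$ if $d>r$. In all cases
\be\label{2.11}
|\mathcal H|\geq p^{d-r}.
\ee

We turn to the upper bound. With $\mu$ as in \eqref{1.2}, we have $|Y(u)|=|Q(u)v(u)|\leq\frac12\mu p$ for $u\in B$. Apply Lagrange's interpolation formula at $\nu+1$ consecutive points of $B$, where $\nu=d+r-1\geq\deg Y$. Since $2^\nu/\nu!\leq2$, we get
$$
|Y(\tau_i)|\leq\frac{\mu p}2\,(M+|\tau_i|)^\nu\sum_{j=0}^\nu\frac1{j!\,(\nu-j)!}\leq\mu p\,(M+|\tau_i|)^\nu .
$$
Hence $\prod_i|Y(\tau_i)|\leq p^d\mu^{2d+r}$, and \eqref{1.5}, \eqref{1.3} give
\be\label{2.12}
|\mathcal H|\leq p^d\,(66k)^{dk}\,\mu^{-(k-2d-r)} .
\ee
Compare \eqref{2.11} with \eqref{2.12}. Using $\mu\geq M^d$ and \eqref{2.7}, we obtain
\be\label{2.13}
\Big(\frac M{66k}\Big)^{d(k-2d-r)}\leq p^r(66k)^{d(2d+r)}\leq p^{2r}.
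\ee
But $M/(66k)\geq e^\rho$ by \eqref{2.4} and \eqref{2.7}, so the left side of \eqref{2.13} is at least $p^{3r}$ by \eqref{2.6}. This contradiction proves \eqref{2.10}.

We draw two conclusions. First, \eqref{2.8} cannot hold with $S=\{0,\ldots,M-1\}$, since this set contains every $B(Q)$.

Second, let $r=1$. Then $P$ is irreducible and has only one monic divisor $Q$ of positive degree. The block $B(Q)$ does not depend on $a$ or $c$, it has $k\geq4$ elements, and \eqref{2.8} cannot hold with $S=B(Q)$. By \eqref{2.6} and \eqref{2.3},
$$
k\leq2s+2+\frac{3L}{D\rho}\leq\frac{6L}{\log Z}+\frac{3L}{D\rho}.
$$
If $M=N$, then $D\rho\geq\log\frac N{300L}$. If $M=[Z^{1/D}]$, then $\frac M{300L}\geq Z^{1/(2D)}$ by \eqref{2.3}, so that $D\rho\geq\frac12\log Z$.

We have thus established

\begin{proposition}\label{P}
Let $p>p_0(r)$, let $R$ be as in \eqref{2.1} and let $Z$ satisfy \eqref{2.2}. Let $J$ be an interval of length $N\geq1000rL$ containing no pole of $R$. Then
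\be\label{2.14}
\max_{y\in J}\Big\Vert\frac{aR(y)-c}p\Big\Vert\geq Z^{-3}\quad\text{ for all }a\in\F_p^*,\ c\in\F_p .
\ee
If $r=1$, then \eqref{2.14} remains true with $J$ replaced by a certain subinterval, independent of $a$ and $c$, whose length $k$ satisfies $k\leq4L$ and
\be\label{2.15}
k\leq\frac{12L}{\log Z}+\frac{3L}{\log\frac N{300L}} .
\ee
\end{proposition}

\section{Representation of Residues}

We begin with \eqref{0.2}. Let $I,J$ satisfy \eqref{0.6} and put $H=|I|$, $N=|J|$. Apply Proposition \ref{P} with
$$
R(y)=\frac1y,\qquad r=1,\qquad Z=H^{1/4},\qquad c=0,
$$
and let $y_1,\ldots,y_k$ be the elements of the resulting subinterval. By Lemma \ref{L4}, every residue is of the form $\sum x_i/y_i$ with integers
\be\label{3.1}
0\leq x_i\leq H_1=[2LH^{3/4}].
\ee

This also determines the number of representations. Let $A_h(\lambda)$ be the number of integer vectors $x\in[0,h)^k$ with $\sum x_i/y_i=\lambda$ in $\F_p$. Its mean value over $\lambda$ is $h^k/p$. Adding a fixed vector \eqref{3.1} which represents $\lambda'-\lambda$, we see that
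$$
A_h(\lambda)\leq A_{h+H_1}(\lambda')\quad\text{ for all }\lambda,\lambda'\in\F_p .
$$
Take $h=H-H_1$ and average over $\lambda$, then take $h=H$ and average over $\lambda'$. It follows that for every $\lambda$
\be\label{3.2}
\frac{(H-H_1)^k}p\leq A_H(\lambda)\leq\frac{(H+H_1)^k}p .
\ee
Here $kH_1/H\leq8L^2H^{-1/4}\leq H^{-1/5}$. Replacing $\{0,\ldots,H-1\}$ by its translate $I$ only shifts $\lambda$. We arrive at

\begin{theorem}\label{T1}
Let $p$ be a sufficiently large prime and let $I,J\subset\F_p$ be intervals satisfying \eqref{0.6}, of lengths $H$ and $N$. There are consecutive elements $y_1,\ldots,y_k$ of $J$, with
\be\label{3.3}
k\leq\frac{48\log p}{\log H}+\frac{3\log p}{\log\frac N{300\log p}},
\ee
such that for every $\lambda\in\F_p$
\be\label{3.4}
\Big|\Big\{(x_1,\ldots,x_k)\in I^k;\ \frac{x_1}{y_1}+\cdots+\frac{x_k}{y_k}=\lambda\Big\}\Big|=\big(1+O(H^{-1/5})\big)\frac{H^k}p ,
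\ee
with an absolute implied constant. In particular, \eqref{0.2} is solvable for all $\lambda$ and all $n\geq k$.
\end{theorem}

For the last assertion, fix $n-k$ of the fractions arbitrarily.

Now assume \eqref{0.4}. If $J$ contains $0$, we pass to a subinterval of length at least $\frac12(p^\ve-1)$ which does not. The right side of \eqref{3.3} is then at most $(51+o(1))/\ve$, which proves the assertion \eqref{0.5}.

The order of \eqref{3.3} cannot be improved in the range $L^2\leq N\leq H\leq p^{1/2}$, where it reads $k\ll L/\log N$. Indeed, take $I=\{1,\ldots,H\}$ and $J=\{1,\ldots,N\}$. For each of the $N^n$ choices of denominators, $y_1\cdots y_n\sum x_i/y_i$ is a positive integer not exceeding $nHN^n$. Solvability of \eqref{0.2} for all $\lambda$ therefore forces $p\leq nHN^{2n}\leq p^{1/2}N^{3n}$, that is
\be\label{3.5}
n\geq\frac{L}{6\log N}.
\ee

Next we consider sums without numerators. Let $R$ and $J$ be as in Proposition \ref{P}, and shorten $J$ to length $N=\lceil1000rL\rceil$. Fix $y_0\in J$ and take $Z=\exp(3\sqrt{rL\log L})$. By \eqref{2.14} with $c=aR(y_0)$, the elements $R(y)-R(y_0)$, $y\in J$, satisfy \eqref{1.6} with $X=Z^3$. For any $\lambda$ and $n$, Lemma \ref{L4} gives integers $0\leq x_y\leq2LZ^3$ with
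$$
\lambda-nR(y_0)=\sum_{y\in J}x_y\big(R(y)-R(y_0)\big),
$$
or equivalently
\be\label{3.6}
\lambda=\sum_{y\in J}x_yR(y)+\Big(n-\sum_{y\in J}x_y\Big)R(y_0).
\ee
If $n\geq2NLZ^3$, all coefficients in \eqref{3.6} are non-negative, and they add up to $n$. Since $2NL\leq\exp(\sqrt{rL\log L})$ for large $p$, we conclude

\begin{theorem}\label{T2}
Let $r\geq1$ and $p>p_0(r)$. Let $R\in\F_p(T)$ have numerator and denominator of degree at most $r$, and assume that $R$ is not a polynomial. Let $J$ be an interval of length at least $1000\,r\log p$ containing no pole of $R$. If
\be\label{3.7}
n\geq\exp\big(10\sqrt{r\log p\,\log\log p}\,\big),
\ee
then every $\lambda\in\F_p$ equals $R(y_1)+\cdots+R(y_n)$ for some $y_1,\ldots,y_n\in J$, not necessarily distinct.
\end{theorem}

The case $R(y)=1/y$ is the assertion \eqref{0.7}.

Both the exclusion of polynomials and a length of order $\log p$ are needed, as one sees from $J=\{1,\ldots,N\}$. For $R(y)=y^r$, the sums of $n$ terms take at most $nN^r$ values. For $R(y)=1/y$, they take at most
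$$
n\cdot\operatorname{lcm}(1,\ldots,N)=n\,e^{(1+o(1))N}
$$
values, so that for $N=[\frac12\log p]$ at least $p^{\frac12-o(1)}$ terms are required.

\end{document}
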